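\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{sthm}{Theorem}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}{Question}
\numberwithin{equation}{section}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Hp}{H^1_{\mathrm{par}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sign}{sign}
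\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Density of Zariski density over local fields]
{Density of Zariski density over local fields, with boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider representations of the fundamental group of a compact surface, orientable or not, in a connected reductive group over a local field of zero or large characteristic, with boundary holonomies in arbitrary prescribed conjugacy classes. If the capped surface has negative Euler characteristic, Zariski dense representations are dense, outside an explicit union of components which occurs only over the reals, for orientable surfaces and Hermitian factors not of tube type. This extends a theorem of Kim and Pansu on closed orientable surfaces of large genus in real groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the generic points of representation varieties. Let $\Sigma$ be a compact connected surface with fundamental group $\Gamma$ and boundary loops $c_1,\ldots,c_n$, $n\geq0$. Let $\bar\Sigma$ be the closed surface obtained by capping the boundary with discs. Let $G$ be a connected reductive group over a local field $k$, and let $C_1,\ldots,C_n$ be conjugacy classes of $G(k)$. We study
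$$X=\{\phi\in\Hom(\Gamma,G(k))\mid \phi(c_j)\in C_j\text{ for all }j\},$$
with the topology which comes from $k$.

\begin{Def}
A point of $X$ is
\begin{itemize}
\item {\em flexible} if it has a neighborhood in which the homomorphisms with Zariski dense image are dense;
\item {\em rigid} if it has a neighborhood in which there are none.
\end{itemize}
\end{Def}

If $\chi(\bar\Sigma)\geq 0$ and the $C_j$ are trivial, all images are virtually abelian. A flexibility theorem valid for all boundary conditions therefore requires $\chi(\bar\Sigma)<0$.

\begin{qu}\label{question}
Assume $\chi(\bar\Sigma)<0$. Which points of $X$ are flexible?
\end{qu}

\subsection{Closed orientable surfaces in real groups}\label{story}

\subsubsection{Rigidity}
Let $G$ be an adjoint simple real group whose symmetric space $\mathcal D$ is Hermitian of rank $r$. When $\Sigma$ is closed and oriented, a homomorphism $\Gamma\to G(\br)^0$ has a Toledo invariant $\tau$, subject to the Milnor--Wood inequality $|\tau|\leq r|\chi(\Sigma)|$. It is called {\em maximal} if equality holds.

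The space $\mathcal D$ fails to be of tube type exactly when $\fg$ is $\mathfrak{su}(p,q)$ with $0<p<q$, $\mathfrak{so}^*(4r+2)$ or $\mathfrak e_{6(-14)}$. We then call $G$ a {\em non-tube group}. In that case $G(\br)$ is connected. The stabilizer $L$ of a maximal tube type subdomain $\mathcal D_0$ is connected, and its Lie algebra $\fl$ is respectively
$$\fs(\fu(p,p)\oplus\fu(q-p)),\qquad \mathfrak{so}^*(4r)\oplus\mathfrak{so}(2),\qquad \mathfrak{so}(2,8)\oplus\mathfrak{so}(2).$$
It is the centralizer of a circle $T$ with fixed point set $\mathcal D_0$, which has three weight spaces,
$$\fg\otimes\bc=\bar\fu\oplus(\fl\otimes\bc)\oplus\fu .$$
The following theorem extends results of W.~Goldman \cite{G1} and D.~Toledo \cite{To} in rank one.

\begin{thm}\label{biw}
{\em (Burger, Iozzi, Wienhard, \cite{BIW}).} A maximal homomorphism to a non-tube group can be conjugated into $L$.
\end{thm}

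\subsubsection{Flexibility}
I.~Kim and P.~Pansu obtained a converse in large genus.

\begin{thm}\label{kp}
{\em (Kim, Pansu, \cite{KP}, \cite{KP2}).} Let $k=\br$, and let $\Sigma$ be closed and orientable, of genus at least $2\dim(G)^2$. Every point of $X$ is flexible or rigid. The Zariski closure of a rigid one acts transitively on a Hermitian symmetric space of tube type. If $G$ is simple and classical, the rigid homomorphisms are the maximal ones in non-tube groups.
\end{thm}

Behind this lies a criterion for the flexibility of a reductive homomorphism: the center of its centralizer must be ``balanced''. Zariski dense deformations of particular homomorphisms to real groups have been constructed by M.~Larsen and A.~Lubotzky \cite{LL} for Fuchsian groups with torsion, and by K.~Kannaka, T.~Okuda and K.~Tojo \cite{KOT} for surface groups.

\subsection{New results}

We answer Question \ref{question} for all surfaces, all boundary conditions and all local fields of characteristic zero. First we describe the exceptions. For a local system $E$, let $\Hp(\Sigma;E)$ be the image of $H^1(\Sigma,\partial\Sigma;E)$ in $H^1(\Sigma;E)$. If $\Sigma$ is oriented and $E$ has a flat nondegenerate Hermitian form $s$, possibly indefinite, then $\Hp(\Sigma;E)$ carries the nondegenerate Hermitian {\em intersection form} $i\int_\Sigma s(u\smile u')$. This applies to $\fu$ when $\phi(\Gamma)\subset L$, with $s(x,y)=\langle x,\bar y\rangle$, where $\langle\,,\rangle$ is the Killing form.

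\begin{Def}\label{defextremal}
A point of $X$ is {\em extremal} if $k=\br$, $\Sigma$ is orientable, and its projection to some non-tube factor of the adjoint group of $G$ can be conjugated into $L$, in such a way that $H^0(\Sigma;\fu)=0$ and the intersection form on $\Hp(\Sigma;\fu)$ is definite.
\end{Def}

\begin{sthm}\label{main}
Let $G$ be a connected reductive group over a local field $k$ of characteristic zero. Let $\Sigma$ be a compact connected surface with $\chi(\bar\Sigma)<0$, and let $C_1,\ldots,C_n$ be arbitrary conjugacy classes. The extremal homomorphisms form an open and closed subset of $X$, and they are rigid. All other points of $X$ are flexible.

In particular, Zariski dense homomorphisms are dense in $X$ if $k\neq\br$, if $\Sigma$ is nonorientable, or if $G$ has no non-tube factor.
\end{sthm}

So Toledo's rigidity has no $p$-adic analogue. Nor does it have one in large characteristic.

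\begin{sthm}\label{charp}
For every $D$ there is a number $p_0(D)$ with the following property. If $k$ is a local field of characteristic $p>p_0(D)$, $G$ is connected reductive of dimension at most $D$, and $\chi(\bar\Sigma)<0$, then all points of $X$ are flexible, whatever the classes $C_j$.
\end{sthm}

Classes of finite order give a criterion for lattices with torsion.

\begin{scor}\label{lattices}
Let $\Lambda\subset PGL(2,\br)$ be a cocompact lattice without reflections, and let $\bar\Sigma$ be the surface underlying its quotient orbifold. Let $G$ be a nonabelian connected reductive group over a local field $k$ of characteristic zero. Zariski dense homomorphisms fail to be dense in $\Hom(\Lambda,G(k))$ exactly in the following cases:
\begin{enumerate}
\item $\chi(\bar\Sigma)\geq0$;
\item $k=\br$, $\bar\Sigma$ is orientable and $G$ has a non-tube factor.
\end{enumerate}
\end{scor}

In the setting of Theorem \ref{kp}, extremal means maximal. Theorem \ref{main} then takes the following form, with no restriction to large genus or to classical groups.

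\begin{scor}\label{closed}
Let $k=\br$, and let $\Sigma$ be closed and orientable of genus at least $2$. A homomorphism is rigid if its projection to some non-tube factor is maximal, and flexible otherwise.
\end{scor}

\begin{rem}
In general, extremal does not mean maximal. If $\Lambda$ has torsion, compose $\Lambda\to\pi_1(\bar\Sigma)$ with a maximal homomorphism. The result is extremal. It is not injective on surface subgroups of finite index, so it is not maximal there, by \cite{BIW}. The signature of the form in Definition \ref{defextremal} can be computed from the Toledo invariant and the boundary holonomies, see \cite{KPW}.
\end{rem}

\begin{rem}
The proof gives no explicit value for $p_0(D)$. Small characteristics, and lattices containing reflections, are left open.
\end{rem}

\subsection{Tools}

The use of a quadratic model, and of Meyer's signature formula to understand it, goes back to Goldman \cite{G1}. From Kim and Pansu \cite{KP} we take the splitting of cohomology under the center of the centralizer, and the idea of disposing of a Levi factor by moving along lines contained in the quadric.

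With boundary conditions, the reductive limit of a homomorphism may lie outside $X$. The theorem of Goldman and Millson \cite{GM} is therefore replaced by a normal form which describes all nearby boundary conditions at once. It is modeled on the normal form of Marle and of Guillemin and Sternberg \cite{GS}. We prove it by Moser's method, viewing boundary holonomy as a moment map as in \cite{AMM}.

We apply it only where the centralizer of the reductive limit is locally as small as possible. There, the centralizer is a torus, and certain quadratic forms over finite extensions of $k$ are anisotropic. Over $p$-adic fields this is impossible. Over $\br$, a parity argument on a diagonal disc identifies the group. Testing against diagonal discs is an idea from the theory of tight homomorphisms \cite{BIW2}, which is also used in \cite{KP2}.

\subsection{Organization of the paper}

Section \ref{dimension} reduces Zariski density to the vanishing of an integer, the defect. Section \ref{second} proves the normal form. Section \ref{levi} draws its consequences at local minima of the defect. Section \ref{toral} settles the case $k\neq\br$, and Section \ref{real} deals with the real case. Theorem \ref{main} and its corollaries are proved in Section \ref{proofs}, and Theorem \ref{charp} in Section \ref{positivechar}.

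\section{Dimension counts}\label{dimension}

Until Section \ref{positivechar}, $k$ has characteristic zero and $\chi(\bar\Sigma)<0$. Thus $\Sigma$ contains a one-holed torus. Removing a disc and prescribing the trivial class changes neither $X$ nor $\Hp$, so we may assume $n\geq1$.

Let $\Sigma^+$ be $\Sigma$ if $\Sigma$ is orientable, and its orientation cover otherwise. It has genus $g\geq2$, and we orient it. Let $\Gamma^+$ be its fundamental group, $\Theta$ the deck group, and $\theta$ the nontrivial element of $\Theta$ when there is one.

\subsection{Removing the center}

\begin{lemma}\label{center}
Let $\phi\in X$. If its projection to the adjoint group $G^{ad}$ is a limit of Zariski dense homomorphisms with the same boundary classes, then so is $\phi$.
\end{lemma}

\begin{proof}
The projection of $\phi$ to the torus $G^{ab}=G/[G,G]$ becomes Zariski dense if we move its value on one generator of a handle off the countably many kernels of nontrivial characters. Since $G^{ad}$ is perfect, we obtain nearby Zariski dense homomorphisms to $G^{ad}\times G^{ab}$. Orbit maps onto conjugacy classes are open, so the new boundary values are conjugate to the old ones by small elements. The isogeny $G\to G^{ad}\times G^{ab}$ is a local isomorphism on $k$-points. Lift the generators and these small elements. The relation of $\Gamma$ still holds, because the kernel is discrete.
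\end{proof}

From now on, unless otherwise stated, $G$ is semisimple and adjoint.

\subsection{Parabolic cohomology and bending}

For a local system $E$ on any compact connected surface $\Sigma$, the exact sequence of the pair and an Euler characteristic count give
\begin{equation}\label{dim}
\begin{split}
\dim\Hp(\Sigma;E)={}&-\chi(\bar\Sigma)\rk E+\sum_j\mathrm{rank}(c_j-1)\\
&+\dim H^0(\Sigma;E)+\dim H^2(\Sigma,\partial\Sigma;E).
\end{split}
\end{equation}

A two-sided simple closed curve $\gamma$ with annular neighborhood $A$ defines a map $H^0(\gamma;E)=H^1(A,\partial A;E)\to\Hp(\Sigma;E)$. We call its values {\em bending classes}. A bending class has two representatives with disjoint supports. So its cup-square vanishes for every flat pairing of the coefficients, on $\Sigma$ or on $\Sigma^+$.

\begin{lemma}\label{bending}
Let $E\neq0$ be a local system on which $\Gamma^+$ acts diagonalizably after extension of scalars. Assume that no element of $\Gamma\setminus\Gamma^+$ acts trivially. Then there is a nonzero bending class.
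\end{lemma}

\begin{proof}
Suppose that some one-holed torus $\Sigma_1\subset\Sigma$ has an invariant vector $x\neq0$. Bend by $x$ along a nonseparating curve of $\Sigma_1$. The restriction of this class to a dual curve $b$ is $\pm x\in E/(b-1)E$. It is nonzero, since $b$ is diagonalizable and fixes $x$.

Otherwise, take any one-holed torus $\Sigma_1$, with boundary $\gamma$ and complement $\Sigma_2$. As $\gamma$ is a commutator in $\Gamma^+$, we have $H^0(\gamma;E)=E$. By Mayer--Vietoris, bending along $\gamma$ has kernel $H^0(\Sigma_2;E)$. This is not all of $E$, because $\Sigma_2$ contains a one-holed torus or an orientation reversing loop.
\end{proof}

\subsection{The defect}

A homomorphism is {\em reductive} if the Zariski closure of its image is. By \cite{Ri}, this holds if and only if its $G$-orbit is closed, and its centralizer is then reductive. By \cite{Ke}, for every $\phi\in\Hom(\Gamma,G(k))$ there is a cocharacter $a$ of $G$, defined over $k$, such that
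\begin{equation}\label{limit}
\phi_0=\lim_{t\to0}a(t)\phi\, a(t)^{-1}
\end{equation}
exists and is reductive. The restriction of $\phi_0$ to $\Gamma^+$ lies in the unique closed orbit in the orbit closure of $\phi|_{\Gamma^+}$.

\begin{Def}
The {\em defect} $d(\phi)$ is the dimension of the centralizer of $\phi_0(\Gamma^+)$.
\end{Def}

\begin{Prop}\label{defectzero}
If $\phi\in X$ and $d(\phi)=0$, then $\phi$ is a limit of Zariski dense elements of $X$.
\end{Prop}

\begin{proof}
Over $\bar k$, consider the homomorphisms $\Gamma\to G$ with boundary values in the geometric classes containing the $C_j$. Let $\mathcal X$ be the Zariski open subset where the restriction to $\Gamma^+$ has closed orbit and finite centralizer. It contains $\phi$. At its points, $H^2(\Sigma,\partial\Sigma;\fg)$ is dual to a subspace of $\fg^{\Gamma^+}=0$. So the boundary conditions are transverse: $\mathcal X$ is smooth, and its tangent vectors are the cocycles with class in $\Hp(\Sigma;\fg)$. Near $\phi$, $X$ coincides with the analytic manifold $\mathcal X(k)$, in which subvarieties of positive codimension are nowhere dense.

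All points of $\mathcal X$ are reductive. Reductive subgroups of $G$ over $\bar k$ form countably many conjugacy classes, since they have countably many isomorphism types and their homomorphisms to $G$ are locally rigid. Let $H$ be a proper one. By Baire's theorem, it suffices to show that the constructible set $G\cdot(\mathcal X\cap\Hom(\Gamma,H))$ contains no nonempty Zariski open subset of $\mathcal X$.

If it did, generic smoothness would give a point of $\mathcal X\cap\Hom(\Gamma,H)$ at which all of $\Hp(\Sigma;\fg)$ is represented by $\fh$-valued cocycles. But $\fh$ has an $H$-invariant complement $\fh'\neq0$, and $\Hp(\Sigma;\fh')\neq0$ by \eqref{dim}.
\end{proof}

\section{A second order normal form}\label{second}

Fix a reductive $\phi_0\in\Hom(\Gamma,G(k))$, not necessarily in $X$. Let $Z$ be the centralizer of $\phi_0(\Gamma^+)$. On
$$V=\Hp(\Sigma^+;\fg),$$
the form $\omega(u,u')=-\int_{\Sigma^+}\langle u\smile u'\rangle$ is symplectic. The group $Z\rtimes\Theta$ acts on $V$, where $\theta$ acts on $Z$ as conjugation by any element of $\phi_0(\Gamma\setminus\Gamma^+)$. The form $\omega$ is preserved by $Z$ and changes sign under $\theta$. We have $V^\Theta=\Hp(\Sigma;\fg)$. Define
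$$\mu:V\to\fz^*,\qquad\mu(v)(x)=\tfrac12\omega(xv,v).$$
For a $Z$-module $S$, let $\cN(S)$ be the common zero set of those $Z^0$-invariant polynomials over $\bar k$ which vanish on $S^{Z^0}$.

\begin{Prop}\label{normalform}
There are a $Z\rtimes\Theta$-module $W$ and an analytic germ $(v,w)\mapsto\phi_{v,w}\in\Hom(\Gamma,G(k))$, defined near $0$ in $V^\Theta\oplus W^\Theta$, with $\phi_{0,0}=\phi_0$ and the following properties.
\begin{enumerate}
\item As $(v,w)$ ranges over any neighborhood of $0$, the $G(k)$-conjugates of the $\phi_{v,w}$ cover a neighborhood of $\phi_0$.
\item The $G(k)$-conjugacy classes of the $\phi_{v,w}(c_j)$ depend only on $\mu(v)$ and $w$. If they are those of the $\phi_0(c_j)$, then $\mu(v)=0$ and $w=0$.
\item If $v\notin\cN(V)$, then $d(\phi_{v,w})<d(\phi_0)$.
\item If $\Sigma$ is orientable, $x\in\fz$ and $xv=0$, then $\phi_{v,0}(\Gamma)$ centralizes $x$.
\end{enumerate}
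\end{Prop}

The proof takes up the rest of this section.

\subsection{Boundary holonomy as a moment map}

Choose a base point and an orientation on each boundary circle of $\Sigma$, and lift them to $\Sigma^+$. This gives a set $\mathcal B$ of base points and boundary loops $c_b$, $b\in\mathcal B$. Let $\epsilon_b=\pm1$ compare $c_b$ with the boundary orientation.

The homomorphisms from the groupoid $\pi_1(\Sigma^+,\mathcal B)$ to $G$ form a variety $M$, isomorphic to a power of $G$. The group $K=G^{\mathcal B}$ acts on $M$, and
$$m:M\to K,\qquad m(p)=(p(c_b))_b,$$
intertwines this action with conjugation. On $\fk$ we use the invariant nondegenerate form $(h,h')=\sum_b\epsilon_b\langle h_b,h'_b\rangle$.

The fixed sets $M^\Theta$ and $K^\Theta$ are the analogous objects for $\Sigma$. Restriction to the loops at one base point is a trivial fibration $M^\Theta\to\Hom(\Gamma,G)$, which matches $K^\Theta(k)$-orbits with conjugacy classes. Lift $\phi_0$ to $p_0\in M^\Theta(k)$, and put $c=m(p_0)$. The $K$-orbit of $p_0$ is closed, and its stabilizer is a copy of $Z$. Below, {\em equivariant} refers to the reductive group $Z\rtimes\Theta$, with the convention that $\theta$ changes the sign of the values of bilinear forms. For an analytic germ, it is a condition on the Taylor series.

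By right translation, $T_pM$ is the space $H^1(\Sigma^+,\mathcal B;\fg)$ of cocycles on the groupoid. An element $h\in\fk$ acts by $h\cdot p=-\delta h$, and $\vartheta=dm\,m^{-1}$ restricts cocycles to the loops $c_b$. Choose a rational $2$-chain of the groupoid with boundary $\sum\epsilon_b[c_b]$. It represents the fundamental class, and by averaging we make it odd under $\theta$. Let $A_p(u',u)$ be the value of $-\langle u'\smile u\rangle$ on this chain. Since $\delta\langle h\smile u\rangle=\langle\delta h\smile u\rangle$,
\begin{equation}\label{moment}
A_p(h\cdot p,u)=(h,\vartheta_pu).
\end{equation}

Write $A_0,\vartheta_0$ for the values at $p_0$. By Poincar\'e--Lefschetz duality, $A_0$ is a perfect pairing between
$$T_{p_0}M/\fk\cdot p_0=H^1(\Sigma^+;\fg)\quad\text{and}\quad\ker\vartheta_0=H^1(\Sigma^+,\partial\Sigma^+;\fg).$$
The image of $\vartheta_0$ lies in $\fz^\perp$ by \eqref{moment}. It equals $\fz^\perp$, because the cokernel $H^2(\Sigma^+,\partial\Sigma^+;\fg)$ has dimension $\dim\fz$.

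Embed $V$ equivariantly in $\ker\vartheta_0$. There $A_0$ restricts to $\omega$, which is nondegenerate. So we can choose equivariant splittings
$$T_{p_0}M=V\oplus W\oplus\fk\cdot p_0\ \text{ with }\ A_0(V,W)=0,\qquad\fk=\fz^\perp\oplus\fz'.$$
Identify $\fz'$ with $\fz^*$, and let $\pr:\fk\to\fz^\perp$ be the projection.

\subsection{The slice}

Let $S=V\oplus W$. Choose an equivariant $k$-morphism $\pi:M\to T_{p_0}M$ with $\pi(p_0)=0$ and differential the identity at $p_0$. Its local analytic inverse identifies a neighborhood of $0$ in $S$ with a submanifold of $M(k)$. On this submanifold write
$$m(s)=\exp(\ell(s))\,c .$$
The germ $\ell:S\to\fk$ is equivariant, so $[x,\ell(s)]=d_s\ell(xs)$ for $x\in\fz$. The formula for the derivative of the exponential reads $d\ell=\vartheta+[\ell,D(\ell)\vartheta]$, where $D(y)$ is a power series in $\ad y$. With \eqref{moment} this gives, for $x\in\fz$ and $\xi\in S$,
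\begin{equation}\label{factor}
(x,d_s\ell(\xi))=\tilde A_s(xs,\xi),
\end{equation}
where $\tilde A_s(\xi',\xi)=A_s(\xi',\xi)+(d_s\ell(\xi'),D(\ell(s))\vartheta_s\xi)$.

Let $q:S\to\fz'$ be the quadratic term of the $\fz'$-component of $\ell$, and let $\ell_0(s)=\vartheta_0s+q(s)$. The linear terms of \eqref{factor} give $(x,d_s\ell_0(\xi))=\tilde A_0(xs,\xi)$. For $s=v\in V$ this equals $A_0(xv,\xi)$, which vanishes for $\xi\in W$. Therefore
\begin{equation}\label{model}
\ell_0(v,w)=\vartheta_0w+q(w)+\mu(v).
\end{equation}

\subsection{Removing the higher order terms}

\begin{lemma}\label{moser}
There are equivariant analytic germs $\psi:(S,0)\to(S,0)$ and $\kappa:(S,0)\to(K(k),1)$, with $\psi$ tangent to the identity, such that
$$\kappa(s)\,m(\psi(s))\,\kappa(s)^{-1}=\exp(\ell_0(s))\,c.$$
\end{lemma}

\begin{proof}
Put $\dot\ell=\ell-\ell_0$ and $\ell_t=\ell_0+t\dot\ell$. In the chart $y\mapsto\exp(y)c$ of $K$, conjugation in the direction $h\in\fk$ has velocity
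$$\rho_y(h)=(1-\Ad c)h+[y,D'(y)h],$$
with $D'$ analytic and equivariant. Define $P_{t,s}:S\oplus\fk\to\fk$ by
$$P_{t,s}(\xi,h)=d_s\ell_t(\xi)+\rho_{\ell_t(s)}(h).$$
We shall solve $P_{t,s}(\xi,h)=-\dot\ell(s)$ analytically in $(t,s)$.

Elements $x\in\fz$ are fixed by $\Ad c$, and $\ell_t$ is equivariant. Hence
\begin{equation}\label{PB}
(x,P_{t,s}(\xi,h))=B_{t,s}(xs;\xi,h),
\end{equation}
where
$$B_{t,s}(\xi';\xi,h)=((1-t)\tilde A_0+t\tilde A_s)(\xi',\xi)+(d_s\ell_t(\xi'),D'(\ell_t(s))h).$$
Let $S'\subset S$ be the span of the vectors $xs$, and set
$$\hat P_{t,s}(\xi,h)=\bigl(B_{t,s}(\,\cdot\,;\xi,h)|_{S'},\ \pr P_{t,s}(\xi,h)\bigr)\in (S')^*\oplus\fz^\perp .$$
At $s=0$ these maps do not depend on $t$, and we write $P_0$, $B_0$, $\hat P_0$.

We claim that $\hat P_0$ is onto. The map $P_0(\xi,h)=\vartheta_0(\xi+h\cdot p_0)$ has image $\fz^\perp$. Let $(\xi,h)\in\ker P_0$, and let $\zeta=\vartheta_s(\xi+h\cdot s)$, which is $O(|s|)$. Then
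$$P_{1,s}(\xi,h)=\zeta+[\ell(s),D(\ell(s))\zeta]=\zeta+O(|s|^2).$$
Comparing the linear terms of \eqref{moment} and \eqref{PB}, we find $B_0(xs;\xi,h)=A_0(xs,\xi+h\cdot p_0)$. Here $\xi+h\cdot p_0$ ranges over $\ker\vartheta_0$, which $A_0$ identifies with $S^*$. The claim follows. If $\iota$ is an equivariant right inverse of $\hat P_0$, then $\iota(\hat P_{t,s}\iota)^{-1}$ is a right inverse of $\hat P_{t,s}$, equivariant and analytic for $|t|\leq2$ and $s$ small.

Integrating \eqref{factor} along rays, term by term in the Taylor series, gives
$$(x,\dot\ell(s))=\beta_s(xs),\qquad\beta_s=\int_0^1u\,(\tilde A_{us}-\tilde A_0)(\,\cdot\,,s)\,du .$$
Both $\beta_s$ and $\pr\dot\ell(s)$ are $O(|s|^2)$. Apply the right inverse to $-(\beta_s|_{S'},\pr\dot\ell(s))$. We get equivariant germs $\xi_t(s)$ and $h_t(s)$, both $O(|s|^2)$. By \eqref{PB}, $P_{t,s}(\xi_t(s),h_t(s))$ and $-\dot\ell(s)$ have the same pairing with $\fz$. They also have the same projection to $\fz^\perp$, so they are equal.

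Now solve $\partial_t\psi_t=\xi_t(\psi_t)$ and $\partial_t\kappa_t=\kappa_th_t(\psi_t)$, with $\psi_0=\mathrm{id}$ and $\kappa_0=1$. After rescaling $s$, the germs $\xi_t$ and $h_t$ are as small as we wish on the unit polydisc. So Cauchy's theorem, which holds over $k$ (\cite{Se}), provides analytic solutions up to $t=1$. They are equivariant by uniqueness. By construction, $\kappa_t\exp(\ell_t(\psi_t))\,c\,\kappa_t^{-1}$ has zero derivative in $t$. It is a power series in $t$, so it is constant. Take $\psi=\psi_1$ and $\kappa=\kappa_1$.
\end{proof}

\subsection{Proof of Proposition \ref{normalform}}

For $(v,w)\in S^\Theta$, let $\phi_{v,w}$ be the homomorphism defined by $\psi(v,w)\in M^\Theta(k)$. Property (1) follows from $T_{p_0}M^\Theta=S^\Theta\oplus\fk^\Theta\cdot p_0$, and (4) from equivariance.

Since $\kappa(v,w)\in K^\Theta(k)$, the first half of (2) follows from Lemma \ref{moser} and \eqref{model}. The map $\vartheta_0$ is injective on $W$, and $\vartheta_0W\oplus\fz'$ is a complement to the tangent space $\vartheta_0(\fk\cdot p_0)$ of the conjugacy class of $c$. That class is a locally closed submanifold, so near $c$ it meets $\exp(\vartheta_0W\oplus\fz')c$ only at $c$. This gives the second half.

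An equivariant germ $(S,0)\to(S,0)$ maps $\cN(S)$ into itself. Indeed, its composition with a defining polynomial of $\cN(S)$ is a convergent series whose homogeneous terms are again defining polynomials. Apply this to $\psi^{-1}$. If $v\notin\cN(V)$, then $(v,w)\notin\cN(S)$, so $s=\psi(v,w)\notin\cN(S)$. Hence $\overline{Zs}\subset S$ contains no fixed point of $Z^0$. By Luna's slice theorem \cite{Lu}, for $s$ near $0$ the closed orbits in $\overline{Zs}\subset S$ and in $\overline{Ks}\subset M$ have conjugate stabilizers. This proves (3). \qed

\section{Eliminating Levi factors}\label{levi}

\begin{Def}
A point $\phi\in X$ is {\em minimal} if $d\geq d(\phi)$ on a neighborhood of $\phi$ in $X$.
\end{Def}

Every nonempty open subset of $X$ contains a minimal point. Let $\phi$ be minimal, and apply Proposition \ref{normalform} to its limit $\phi_0$ from \eqref{limit}. By (1), some conjugate of $\phi$ has the form $\phi_{v,w}$. By (2), moving $v$ in its fibre of $\mu$ keeps $\phi_{v,w}$ in $X$. Since $d(\phi)=d(\phi_0)$, (3) yields:
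\begin{equation}\label{trap}
\text{\em a nonempty open subset $\Omega$ of a fibre of $\mu|_{V^\Theta}$ lies in $\cN(V)$.}
\end{equation}

\subsection{The centralizer is abelian}

\begin{lemma}\label{nolevi}
$Z^0$ is a torus.
\end{lemma}

\begin{proof}
Suppose that $\fs=[\fz,\fz]\neq0$. Let $\fs^\pm$ be the eigenspaces of $\theta$ on $\fs$; if $\Sigma$ is orientable, let $\fs^+=\fs^-=\fs$. The Killing form of $\fg$ is nondegenerate on $\fs^\pm$. The splitting $\fg=\fs\oplus\fs^\perp$ makes $\Hp(\Sigma^+;k)\otimes\fs$ an invariant orthogonal summand of $V$. Choose a symplectic basis $e_i,f_i$ $(1\le i\le g)$ of $\Hp(\Sigma^+;k)$, with $\theta e_i=e_i$ and $\theta f_i=-f_i$ in the nonorientable case. The component of a point of $\Omega$ in this summand is
$$\sum_{i=1}^g e_i\otimes x_i+f_i\otimes y_i,\qquad x_i\in\fs^+,\ y_i\in\fs^- .$$
It contributes to $\mu$ through $\sum[x_i,y_i]$. By \eqref{trap}, the invariants $\langle x_i,x_j\rangle$ and $\langle y_i,y_j\rangle$ vanish on $\Omega$.

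If $\fs^-=0$, we can move $x_1$ freely without leaving $\Omega$, a contradiction. Otherwise, we can move $(y_1,y_2)$ along the kernel $N$ of
$$\Phi:\fs^-\oplus\fs^-\to\fs^-,\qquad\Phi(\eta_1,\eta_2)=[x_1,\eta_1]+[x_2,\eta_2].$$
So the quadratic forms $\langle\eta_i,\eta_j\rangle$ vanish on $N$. In particular the two projections $N_1,N_2$ of $N$ are totally isotropic. Since $\dim N\geq\dim\fs^-$, both have half the dimension of $\fs^-$, $N=N_1\oplus N_2$, and $\Phi$ is onto. The vanishing of $\langle\eta_1,\eta_2\rangle$ now gives $N_2=N_1^\perp=N_1$. Thus the nonzero space $N_1$ commutes with both $x_1$ and $x_2$. It is then orthogonal to the image of $\Phi$, a contradiction.
\end{proof}

\subsection{Null vectors}

Write $T=Z^0$. Over $\bar k$, split $\fg$ and $V$ into weight spaces $\fg_\lambda$ and $V_\lambda=\Hp(\Sigma^+;\fg_\lambda)$. We call the nonzero weights of $\fg$ {\em roots}. We have
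$$\mu(v)=\tfrac12\sum_\lambda\omega(v_\lambda,v_{-\lambda})\,\lambda .$$
The group $\mathrm{Gal}(\bar k/k)\times\Theta$ permutes the roots. Let $O$ be the orbit of a root $\lambda$. Then $\fg_O=\bigoplus_{\alpha\in O}\fg_\alpha$ is a local system on $\Sigma$ defined over $k$. By \eqref{dim}, the subspace $V(O)=\Hp(\Sigma;\fg_O)$ of $V^\Theta$ satisfies
\begin{equation}\label{dimO}
\dim_kV(O)\geq|\chi(\bar\Sigma)|\cdot|O|\cdot\dim\fg_\lambda .
\end{equation}

\begin{Def}
A {\em null vector} is a nonzero $v\in V^\Theta$ with $v_0=0$ and $\omega(v_\lambda,v_{-\lambda})=0$ for all roots $\lambda$.
\end{Def}

\begin{Prop}\label{minimal}
Let $\phi$ be minimal. Then there are no null vectors, every orbit of roots satisfies $O=-O$, and $\phi=\phi_0$.
\end{Prop}

\begin{proof}
We first show that $\Omega\subset V_0$. Let $v\in\Omega$ have $v_\lambda\neq0$ for a root $\lambda$ with orbit $O$. No point of $\cN(V)$ has nonzero components of weights $\lambda$ and $-\lambda$ together. So $-O$ is disjoint from $O$. For $\eta\in V(-O)$, the function $\alpha\mapsto\omega(v_\alpha,\eta_{-\alpha})$ on $O$ is Galois equivariant, and odd under $\theta$. Such functions form a $k$-vector space of dimension $|O|$ if $\Sigma$ is orientable, and less than $|O|$ otherwise. In the first case $|\chi(\bar\Sigma)|\geq2$. In both cases, \eqref{dimO} gives $\eta\neq0$ for which the function vanishes. Then $\mu(v+t\eta)=\mu(v)$, while $v+t\eta\notin\cN(V)$ for $t\neq0$. This contradicts \eqref{trap}.

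If $\eta$ were a null vector and $v\in\Omega$, then $v+t\eta$ would lie in $\Omega\setminus V_0$ for small $t\neq0$. So there is none. If $O\neq-O$, every nonzero element of $V(O)$ would be null. So $O=-O$.

Finally, the cocharacter $a$ of \eqref{limit} centralizes $\phi_0(\Gamma)$. It is therefore a cocharacter of $T$ fixed by the Galois group and by $\Theta$. Its pairing with roots is constant on orbits, hence zero. So $a$ is trivial.
\end{proof}

\section{Toral centralizers}\label{toral}

In this section, $\phi$ is minimal and $T\neq1$.

\subsection{Restrictions on roots}

\begin{lemma}\label{roots}
Every root $\lambda$ satisfies $\dim\fg_\lambda\geq2$. If $\Sigma$ is nonorientable, then $\theta\lambda\neq\lambda$.
\end{lemma}

\begin{proof}
If $\theta$ fixes $\lambda$, it fixes each root in its orbit $O$, and each component of a vector of $V(O)$. Since $\theta$ changes the sign of $\omega$, all nonzero vectors of $V(O)$ are then null, a contradiction. If $\dim\fg_\lambda=1$, Lemma \ref{bending} therefore applies to $\fg_O$. A nonzero bending class is a null vector, again a contradiction.
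\end{proof}

The next lemma will be used twice.

\begin{lemma}\label{parity}
Let a nontrivial torus act faithfully on a simple Lie algebra $\fg$ over $\bar k$. Assume that some automorphism of $\fg$ acts by $-1$ on all root spaces $\fg_\lambda$. Then there are only two roots $\pm\lambda$, the torus has dimension $1$, and the automorphism is trivial on $\fg_0$.
\end{lemma}

\begin{proof}
The bracket of two root spaces is fixed by the automorphism. So it vanishes unless the roots are opposite. It follows that $\fg_\lambda+\fg_{-\lambda}+[\fg_\lambda,\fg_{-\lambda}]$ is an ideal, hence equal to $\fg$.
\end{proof}

\subsection{Complex and \texorpdfstring{$p$}{p}-adic fields}

\begin{Prop}\label{padic}
If a minimal point has positive defect, then $k=\br$.
\end{Prop}

\begin{proof}
Let $O$ be the orbit of a root $\lambda$, and let $e\in\{2,4\}$ be the cardinality of $\pm\Theta\lambda$. Let $k'$ be the algebra of Galois equivariant functions $O\to\bar k$ which are invariant under $\Theta$ and under $\alpha\mapsto-\alpha$. The Galois group is transitive on $O/\pm\Theta$, so $k'$ is a field, of degree $|O|/e$ over $k$. It acts on $V(O)$ by $fv=\sum f(\alpha)v_\alpha$.

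For $v\in V(O)$, the function $Q(v):\alpha\mapsto\omega(v_\alpha,v_{-\alpha})$ is Galois equivariant, and odd under $\theta$ and under $\alpha\mapsto-\alpha$. A nonzero function of this kind vanishes nowhere, and the ratio of two of them lies in $k'$. So $Q$ is a quadratic form over $k'$. It is anisotropic, since there are no null vectors. By \eqref{dimO} and Lemma \ref{roots}, its dimension is at least
$$|\chi(\bar\Sigma)|\cdot e\cdot\dim\fg_\lambda\geq4 .$$
This excludes $k=\bc$. Over a $p$-adic field, anisotropic forms have dimension at most $4$ (\cite{Lam}, Chapter VI). So if $k$ is $p$-adic, then $\chi(\bar\Sigma)=-1$, and every root satisfies $\theta\lambda=-\lambda$ and $\dim\fg_\lambda=2$.

We rule this out over $\bar k$. The centralizer $Z$ is the product of its intersections with the simple factors of $G$, so we may assume that $\fg$ is simple. The center of the reductive algebra $\fg_0$ is $\ft$, because $\phi(\Gamma^+)$ lies in the connected group $Z_G(T)$. The algebra $[\fg_0,\fg_0]$ acts nontrivially on each $\fg_\lambda$, since the root spaces of a Cartan subalgebra are lines. It acts faithfully on their sum. So it is a product of copies of $\mathfrak{sl}_2$, and each $\fg_\lambda$ is the standard module of exactly one copy. The product of the central elements $-1$ of the corresponding groups $SL_2$ acts by $-1$ on all root spaces. By Lemma \ref{parity}, $\dim\fg_0=4$ and $\dim\fg=8$. Thus $\fg=\mathfrak{sl}_3$, and $\ft$ is spanned by $\mathrm{diag}(1,1,-2)$. No inner automorphism changes the sign of this matrix, whereas $\theta$ does. This is a contradiction.
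\end{proof}

\subsection{The real field}

\begin{Prop}\label{definite}
Let $k=\br$. Then $T$ is compact, and for every root $\lambda$ the intersection form on $V_\lambda$ defined by the Hermitian form $\langle x,\bar y\rangle$ on $\fg_\lambda$ is definite.
\end{Prop}

\begin{proof}
Suppose that $\bar\lambda\neq-\lambda$ for some root. Then $O'=\{\lambda,\bar\lambda\}$ is disjoint from $-O'$. Since $O=-O$, $\Sigma$ is nonorientable and $\theta O'=-O'$. Let $E$ be the real local system on $\Sigma^+$ with complexification $\bigoplus_{\alpha\in O'}\fg_\alpha$, so that $\theta^*E\simeq E^*$. Lift a one-holed torus of $\Sigma$ to $\Sigma_1\subset\Sigma^+$. Its complement $\Sigma_2$ is connected and contains $\theta\Sigma_1$. In the exact sequence
$$H^0(\Sigma_2;E)\to H^1(\Sigma_1,\partial\Sigma_1;E)\to H^1(\Sigma^+;E),$$
the middle term has dimension $\rk E+\dim H^0(\Sigma_1;E^*)$. If the first map were onto, $E$ would be trivial on $\theta\Sigma_1$ and $H^0(\Sigma_1;E^*)$ would vanish, and these are incompatible. So there is a nonzero class $u$ supported in $\Sigma_1$. As $u$ and $\theta u$ have disjoint supports, $u+\theta u$ is a null vector, a contradiction. Hence all roots are imaginary.

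The intersection form on $V_\lambda$ is $I(v,v')=-i\omega(v,\bar v')$. The map $v\mapsto v_\lambda$ embeds $V(O)$ in $V_\lambda$, and a nonzero $v$ is null exactly when $I(v_\lambda,v_\lambda)=0$. If $\Sigma$ is orientable or $\theta\lambda\neq\pm\lambda$, this embedding is onto, so $I$ is definite. If $\theta\lambda=-\lambda$, its image is the real form fixed by $v\mapsto\theta\bar v$. Since $I(\theta\bar v,\theta\bar v')=\overline{I(v,v')}$, the form $I$ is real on this real form. It is definite there, hence definite on $V_\lambda$.
\end{proof}

\section{Definite intersection forms}\label{real}

In this section $k=\br$, and $\Sigma$ is oriented, of genus at least $2$.

\subsection{Positive local systems}

\begin{Def}
A local system $E$ with a nondegenerate Hermitian form is {\em positive} if $H^0(\Sigma;E)=0$ and its intersection form is positive definite on $\Hp(\Sigma;E)$, or equivalently, positive semidefinite on $H^1(\Sigma,\partial\Sigma;E)$.
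\end{Def}

Consider the open subset of $\Hom(\Gamma,U(E))$ where $H^0(\Sigma;E)=0$. There $H^2(\Sigma,\partial\Sigma;E)=0$ by duality, so the spaces $H^1(\Sigma,\partial\Sigma;E)$ form a vector bundle with a continuous Hermitian form, whose rank is given by \eqref{dim}. Within this open subset, positivity is therefore a closed condition. It is also open in families along which the ranks of the $c_j-1$ are constant. This applies to the {\em twists} $E_\nu=E\otimes\nu$, $\nu\in\Hom(\pi_1(\bar\Sigma),U(1))$.

\begin{lemma}\label{positive}
Let $E$ be positive, or a limit of positive local systems. Then all twists of $E$, including $E$ itself, are positive. Moreover, $E$ has no nonzero invariant totally isotropic subspace, and it is semisimple.
\end{lemma}

\begin{proof}
Call $\nu$ generic if $E_\nu$ has no trivial composition factor. This excludes finitely many $\nu$. Assume first that $E_\nu$ is positive for one generic $\nu$.

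Let $F\subset E_\nu$ be nonzero, invariant and totally isotropic. By \eqref{dim}, some $u\in H^1(\Sigma,\partial\Sigma;F)$ is nonzero in $H^1(\Sigma;F)$. By genericity $H^0(\Sigma;E_\nu/F)=0$, so $u$ remains nonzero in $\Hp(\Sigma;E_\nu)$. But $u$ is isotropic, a contradiction. It follows that every invariant subspace $F$ satisfies $F\cap F^\perp=0$. So $E_\nu$ is an orthogonal sum of irreducible positive local systems. None has rank one, by Lemma \ref{bending}. Hence $H^0$ vanishes for every twist of $E$. The positive twists thus form a nonempty open and closed subset of a connected torus, and all the conclusions hold.

If $E$ is positive, so are its twists near $\nu=1$, and the above applies. If $E$ is a limit of positive systems and $\nu$ is generic, then $E_\nu$ is a limit of their twists, which we now know to be positive. Since $H^0(\Sigma;E_\nu)=0$, $E_\nu$ is positive, and the above applies again.
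\end{proof}

\subsection{Passing to closed surfaces}

We write $\sign(F;E)$ for the signature of the intersection form on a surface $F$.

\begin{lemma}\label{closing}
Let $L$ be the group of real points of a connected reductive group, acting on a Hermitian space $E$. Assume that some homomorphism $\Gamma\to L$ makes $E$ positive. Then there are closed oriented surfaces $F_N$ of genus at least $2$ and homomorphisms $\pi_1(F_N)\to L^0$ such that $\sign(F_N;E)/|\chi(F_N)|$ tends to $\rk E$.
\end{lemma}

\begin{proof}
Choose a pair of pants $P\subset\Sigma$ such that $H_1(P)\to H_1(\bar\Sigma)$ is injective. Every unitary character $\nu$ of $\pi_1(P)$ extends to $\pi_1(\bar\Sigma)$. Extension by zero preserves intersection forms, so by Lemma \ref{positive} the form on $H^1(P,\partial P;E_\nu)$ is positive semidefinite.

Let $P_N$ be the cover of $P$ with group $H_1(P;\bz/N)$. It has Euler characteristic $-N^2$ and $3N$ boundary circles. Its cohomology is the orthogonal sum of the cohomologies of the twists by the characters of this group. So its intersection form is positive semidefinite, of rank at least $(N^2-3N)\rk E$ by \eqref{dim}. The group $L/L^0$ is an elementary abelian $2$-group (\cite{BT}, \S14). Taking $N$ even, the holonomy of $P_N$ therefore lies in $L^0$.

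Every element of $L'=[L^0,L^0]$ is a product of at most $g_0$ commutators, for some $g_0$. Indeed, such a bound holds on compact subsets, by Baire's theorem. It also holds on the factor $A$ of a Cartan decomposition $KAK$ of $L'$, since $A$ is a product of one-parameter groups, each inverted by an element of the Weyl group.

The product of the boundary holonomies of $P_N$ lies in $L'$. So the flat bundle extends to the closed surface $F_N$ obtained by gluing to $P_N$ a connected surface of genus $g_0$ with $3N$ boundary circles. We have $|\chi(F_N)|=N^2+O(N)$. The space $H^1(F_N;E)$ has dimension at most $(|\chi(F_N)|+2)\rk E$, and it contains a positive definite subspace of dimension $(N^2-3N)\rk E$. The lemma follows.
\end{proof}

\subsection{Signatures and diagonal discs}

Let $F$ be a closed oriented surface of genus at least $2$. Split a flat Hermitian bundle $E$ on $F$ into smooth positive and negative subbundles $E^\pm$. Meyer's formula (\cite{Me}, see also \cite{KPW}) states that, with a universal sign,
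\begin{equation}\label{meyer}
\sign(F;E)=\pm2(\deg E^+-\deg E^-).
\end{equation}
We need two consequences.

First, let $E$ come from a representation of $L^0$ as above. Real characteristic numbers of flat $L^0$-bundles on $F$ are linear combinations of the Toledo invariants $\tau_i$ of the Hermitian simple ideals $\fl_i\subset\fl$, because characters of $L^0$ contribute nothing on flat bundles. So there are constants $\kappa_i$, independent of $F$ and of the flat bundle, such that
\begin{equation}\label{linear}
\sign(F;E)=\sum_i\kappa_i\tau_i .
\end{equation}

Second, let $\pi_1(F)\to SL(2,\br)$ be Fuchsian, and let $R_m$ be the irreducible module of dimension $m$, with an invariant Hermitian form. Its $SO(2)$-weight lines have degrees $(m-1-2j)\chi(F)/2$, $0\leq j<m$, and the sign of the form alternates with $j$. Hence
\begin{equation}\label{sl2}
|\sign(F;R_m)|=\begin{cases}m|\chi(F)|&\text{if $m$ is even,}\\0&\text{if $m$ is odd.}\end{cases}
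\end{equation}

We also use the following standard facts (\cite{Sa}, Chapter III, and \cite{BIW2}). Let $\fg$ be simple and Hermitian of rank $r$, and let $J\in\fg$ define the complex structure at a base point. The complexification of a maximal flat through this point is a polydisc. Its diagonal corresponds to a homomorphism $\sigma:\mathfrak{sl}(2,\br)\to\fg$, called a {\em diagonal disc}. Composing a Fuchsian homomorphism with $\sigma$ gives $|\tau|=r|\chi|$, and the sign of $\tau$ is reversed if one starts from $-J$. Put
$$H_\sigma=\sigma\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J_\sigma=\tfrac12\,\sigma\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The eigenvalues of $\ad H_\sigma$ lie in $\{0,\pm1,\pm2\}$. Tube type is equivalent to the absence of $\pm1$, and then $J=J_\sigma$. For a non-tube group, the even eigenspaces add up to the algebra $\fl$ of subsection \ref{story}, and $J-J_\sigma$ spans $\ft$.

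\subsection{Identification of the group}

\begin{Prop}\label{identify}
Let $\fg$ be simple. Assume that the identity component of the centralizer of $\phi(\Gamma)$ is a compact torus $T\neq1$, and that the intersection forms of all root spaces $\fg_\lambda$ are definite. Then $G$ is a non-tube group, $T$ is conjugate to the circle of subsection \ref{story}, and $\phi$ is extremal.
\end{Prop}

\begin{proof}
The algebra $\fg$ has no complex structure, since the centralizer $\ft$ is compact. So $\fg\otimes\bc$ is simple. Let $L$ be the centralizer of $T$ in $G(\br)$; the center of $\fl$ is $\ft$. Complex conjugation maps $V_\lambda$ to $V_{-\lambda}$ and reverses the sign of the intersection form. So exactly one of $\fg_{\pm\lambda}$ is positive. Let $\fu$ be the sum of the positive root spaces. It is positive, and $\fg\otimes\bc=\bar\fu\oplus(\fl\otimes\bc)\oplus\fu$.

{\em Step 1. An extremal disc.} Let $r_i$ be the rank of $\fl_i$. Lemma \ref{closing}, formula \eqref{linear} and the Milnor--Wood inequality give $\sum|\kappa_i|r_i\geq\dim\fu$. Let $\sigma:\mathfrak{sl}(2,\br)\to\fl$ be the sum of diagonal discs of all the $\fl_i$. We orient them so that, for the composition of $\sigma$ with a fixed Fuchsian homomorphism, $\kappa_i\tau_i\geq0$ for all $i$. This composition has $\sign(F;\fu)\geq|\chi(F)|\dim\fu$. Split $\fu$ orthogonally into irreducible $SL(2,\br)$-modules. By \eqref{sl2}, all of them have even dimension, and all contribute positively to the signature.

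{\em Step 2. Parity.} The element $-1\in SL(2,\br)$ thus acts by $-1$ on $\fu\oplus\bar\fu$. By Lemma \ref{parity}, $T$ is a circle, $\fu$ is a single root space, and $\fl$ is the sum of the even eigenspaces of $\ad H_\sigma$. In particular, all the $\fl_i$ are of tube type.

Let $\fg(j)$ denote the eigenspaces of $\ad H_\sigma$, and let $j$ be the largest eigenvalue. The $\fg(0)$-module $\fg(j)\otimes\bc$ is irreducible, since a highest weight vector in it is a highest root vector of $\fg\otimes\bc$. As $\ft$ is central in $\fg(0)\subset\fl$, it acts there by a single weight. This weight is both real and imaginary, hence zero. So $\fg(j)\subset\fl$ and $j=2$. Therefore $\fu=R_2\otimes U$ for a Hermitian space $U$, which is definite by Step 1. The non-Hermitian simple ideals of $\fl$ commute with $\sigma$ and act faithfully on $U$. So they are compact.

{\em Step 3. The complex structure.} On $\fl$, the eigenvalues of $\ad J_\sigma$ are $0,\pm i$, and the Killing form of $\fg$ is negative definite on its kernel and positive definite on its image. On $\fu$ its eigenvalues are $\pm i/2$. The form $\langle x,\bar y\rangle$ is negative definite on one eigenspace and positive definite on the other. Choose $t\in\ft$ such that $J=J_\sigma+t$ acts trivially on the negative one. Then $\ad J$ has eigenvalues $0,\pm i$ on $\fg$, and the Killing form is negative definite on its kernel and positive definite on its image. So this kernel and image form a Cartan decomposition, and $J$ defines an invariant complex structure.

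A maximal flat of $\fl$ tangent to $H_\sigma$ is a maximal flat of $\fg$, because $\fg(0)\subset\fl$. Since $\ad J=\ad J_\sigma$ on $\fl$, it follows that $\sigma$ is a diagonal disc of $\fg$. Odd eigenvalues occur, so $G$ is a non-tube group, and $\fl$, $\ft$, $\fu$ are those of subsection \ref{story}. As $\fu$ is positive, $\phi$ is extremal.
\end{proof}

\subsection{Extremal components}

\begin{Prop}\label{clopen}
Let $G$ be a non-tube group. Extremal homomorphisms form an open and closed subset of $X$.
\end{Prop}

\begin{proof}
Let $\phi:\Gamma\to L$ make $\fu$ positive. By Lemma \ref{positive}, $\fu$ is semisimple. Since $\fu\oplus\bar\fu$ generates $\fg\otimes\bc$, $\phi$ is reductive. Its centralizer $\fz$ lies in $\fl$, as $H^0(\Sigma;\fu)=0$. It contains no nonzero hyperbolic element, because an eigenspace of such an element in $\fu$, for a nonzero eigenvalue, would be invariant and totally isotropic. A reductive subgroup of a parabolic subgroup lies in a Levi factor. Hence $\phi(\Gamma)$ fixes no point in the visual boundary of $\mathcal D$.

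{\em Openness.} Apply Proposition \ref{normalform} with $\phi_0=\phi$. Nearby points of $X$ are conjugate to some $\phi_{v,0}$ with $\mu(v)=0$. The value of $\mu(v)$ on a generator of $\ft$ is a nonzero multiple of the intersection form, evaluated on the $\fu$-component of $v$. So this component vanishes, and $\ft v=0$. By property (4), $\phi_{v,0}$ takes values in $L$. The ranks of $c_j-1$ on $\fu$, $\fl$ and $\bar\fu$ are lower semicontinuous and have a constant sum, so they are locally constant. Thus $\fu$ remains positive.

{\em Closedness.} Let extremal $\phi_i$ converge to $\phi$. Each $\phi_i$ preserves a translate $\mathcal D_i$ of $\mathcal D_0$. Fix $o\in\mathcal D_0$, and choose $g_i\in G(\br)$ mapping $\mathcal D_0$ to $\mathcal D_i$, and $o$ to its nearest point projection on $\mathcal D_i$. This projection is equivariant and does not increase distances. So the homomorphisms $\psi_i=g_i^{-1}\phi_ig_i:\Gamma\to L$ are bounded on each generator. Pass to a subsequence, and exchange $\fu$ and $\bar\fu$ if necessary, so that the $\psi_i$ converge to some $\psi$ and all make $\fu$ positive. By Lemma \ref{positive}, so does $\psi$.

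For each $\gamma\in\Gamma$, $\psi_i(\gamma)$ moves $g_i^{-1}o$ a bounded distance. A limit point of $g_i^{-1}o$ in the visual boundary would be fixed by $\psi(\Gamma)$, which is impossible. So the $g_i$ are bounded, and $\phi$ is conjugate to $\psi$.
\end{proof}

\section{Proofs in characteristic zero}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

We show first that {\em if $G$ is adjoint and $k$-simple, a minimal point $\phi$ of positive defect is extremal}. By Lemma \ref{nolevi} and Proposition \ref{minimal}, the identity component $T$ of the centralizer of $\phi(\Gamma^+)$ is a nontrivial torus. By Proposition \ref{padic}, $k=\br$. By Propositions \ref{definite} and \ref{identify}, $G$ is a non-tube group and $\phi|_{\Gamma^+}$ is extremal, with circle $T$. The group $\phi(\Gamma)$ normalizes $T$, so it preserves the fixed point set $\mathcal D_0$ of $T$. It therefore lies in $L$ and centralizes $T$. By Lemma \ref{roots}, $\Sigma$ must be orientable, and $\phi$ is extremal.

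Minimal points are dense, and the extremal set is closed. So every nonextremal point is a limit of points of defect zero. This extends to all adjoint groups, for $X$ is the product of the spaces attached to the $k$-simple factors, and the defect is additive. By Proposition \ref{defectzero} and Lemma \ref{center}, for any connected reductive $G$, every nonextremal point is a limit of Zariski dense ones.

By Proposition \ref{clopen}, applied to each non-tube factor, the extremal set is open and closed. None of its elements is Zariski dense. So its points are rigid, and the other points are flexible. \qed

\subsection{Proof of Corollary \ref{closed}}

We must show that {\em for a closed oriented surface and a non-tube group, extremal and maximal are equivalent}. By Theorem \ref{biw}, we need only consider homomorphisms to $L$. The algebra $\fl$ has a single Hermitian ideal, with the same rank $r$ and the same Toledo invariant as $\fg$. So \eqref{linear} reads $\sign(\Sigma;\fu)=\kappa\tau$.

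Under a diagonal disc, $\fu=R_2\otimes U$. The two eigenspaces of $J_\sigma$ in $\fu$ lie in the kernel and in the image of $\ad J$ respectively, so $U$ is definite. By \eqref{sl2}, $|\kappa|r=\dim\fu$. Thus $\phi$ is maximal if and only if
$$|\sign(\Sigma;\fu)|=|\chi(\Sigma)|\dim\fu .$$
Extremal homomorphisms satisfy this equation, by \eqref{dim}. Conversely, suppose that it holds, say with positive signature. By \eqref{meyer}, all twists of $\fu$ have the same signature. So those with $H^0=0$ are positive, by \eqref{dim}. Their limit $\fu$ is positive, by Lemma \ref{positive}. \qed

\subsection{Proof of Corollary \ref{lattices}}

Let $\Sigma$ be the complement of small discs around the cone points. Then $\Hom(\Lambda,G(k))$ is the union of the spaces $X$ for which the order of each $C_j$ divides the order of the corresponding cone point. Each $X$ is open in this union, since homomorphisms from finite groups are locally rigid. Outside the two listed cases, Theorem \ref{main} gives density.

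If $\chi(\bar\Sigma)\geq0$, homomorphisms near the trivial one factor through the virtually abelian group $\pi_1(\bar\Sigma)$, so they are not Zariski dense. In case (2) with $\chi(\bar\Sigma)<0$, a diagonal disc of a non-tube factor integrates to $SL(2,\br)\to G(\br)$. Its composition with a Fuchsian homomorphism of $\pi_1(\bar\Sigma)$ gives an extremal, hence rigid, homomorphism of $\Lambda$. \qed

\section{Positive characteristic}\label{positivechar}

Let $w$ be one of the words $[x_1,x_2][x_3,x_4]$ and $[x_1,x_2]x_3^2$, and let $r\in\{3,4\}$ be its number of letters. If $\chi(\bar\Sigma)<0$, then $\Gamma$ has a one-relator presentation whose relator is such a $w$ times a word in the remaining generators, and the $c_j$ are among the latter. So Theorem \ref{charp} reduces to the following statement: {\em in every fibre of $w:G(k)^r\to G(k)$, the tuples generating a Zariski dense subgroup are dense.}

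We take $p>3$ large in terms of $D$. Then $G\to G^{ad}\times G^{ab}$ is \'etale, and as in Lemma \ref{center} we may assume that $G$ is adjoint. Moreover, the Killing form is nondegenerate, $G=\mathrm{Aut}(\fg)^0$, and the Lie algebras $\fg_i$ of the simple factors $G_i$ of $G$ over $\bar k$ are simple (\cite{St}).

\subsection{Transfer}

Call $x\in G^r$ {\em full} if the associative algebra generated by the $\Ad x_j$ contains $\ad\fg$. By Burnside's theorem, this means that over $\bar k$ it equals $\prod\mathrm{End}(\fg_i)$. This is a Zariski open condition.

\begin{lemma}\label{transfer}
If $p$ is large enough in terms of $D$, full tuples are dense in every fibre of $w:G(k)^r\to G(k)$.
\end{lemma}

\begin{proof}
Over a $p$-adic field, this follows from Theorem \ref{main} for a surface with one boundary circle. Indeed, Zariski dense tuples are full, and a small conjugation restores the value of $w$.

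Consider the assertion for all groups $\mathrm{Aut}(\fg)^0$, where $\fg$ ranges over the Lie algebras of dimension at most $D$ with nondegenerate Killing form. It is a single first order sentence in the language of valued fields. Here one quantifies over structure constants, and uses the fact that identity components form a constructible set in a family of algebraic groups (\cite{EGA}, 9.7.12). By the Ax--Kochen--Ershov principle \cite{AK}, a sentence which holds in all finite unramified extensions of all the fields $\mathbb Q_p$ holds in $\mathbb F_q(\!(t)\!)$ whenever the characteristic is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{charp}}

By Lemma \ref{transfer}, it suffices to approximate a full tuple $x$. The cokernel of $d_xw$ is the space of coinvariants of $\fg$, twisted by the orientation character. It vanishes, since $\fg$ has no one-dimensional quotient module. So the fibre is smooth at $x$. Over $\bar k$, its component through $x$ is a product $\prod Y_i$, with $Y_i\subset G_i^r$ of dimension $(r-1)\dim G_i$.

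For a word $\gamma$, let $f_{i,\gamma}$ be the trace of $\gamma$ on $\fg_i$, viewed as a function on $Y_i$. Some $f_{i,\gamma_i}$ is nonconstant. Otherwise the full tuples of $Y_i$ would all be conjugate under $GL(\fg_i)$, and tangent vectors to $Y_i$ at $x$ would be coboundaries of elements of $\mathfrak{gl}(\fg_i)$. Projecting orthogonally to $\ad\fg_i$ for the trace form, they would be coboundaries of elements of $\fg_i$. This would give $\dim Y_i\leq\dim G_i$, which is false.

The equations
$$f_{i,\gamma_i}=z\quad(z\in\bar{\mathbb F}_p),\qquad f_{i,\gamma_i}^{\,p^a}=f_{j,\gamma_i}^{\,p^b}\quad(j\neq i;\ a,b\geq0)$$
therefore define countably many proper subvarieties of $\prod Y_i$. By Baire's theorem, the fibre has full $k$-points arbitrarily close to $x$ which avoid them all. Let $H$ be the Zariski closure of the group generated by such a tuple.

The projection of $H$ to $G_i$ is infinite, since one of its traces is transcendental. Its Lie algebra is a nonzero invariant subspace of $\fg_i$, so this projection is $G_i$. Suppose that $H\neq G$. By Goursat's lemma, the projection $H'$ of $H$ to some $G_i\times G_j$ is the graph of a bijection. The two projections of the simple group $H'$ are isogenies. As $p>3$, each is a power of the Frobenius morphism followed by a central isogeny (\cite{BT2}, \S3). So the traces on $\fg_i$ and on $\fg_j$ are obtained from the adjoint trace of $H'$ by raising it to powers of $p$. This gives one of the excluded equations. Hence $H=G$. \qed

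\begin{thebibliography}{99}

\bibitem{AMM} A. Alekseev, A. Malkin, E. Meinrenken, Lie group valued moment maps. J. Differential Geom. {\bf 48} (1998), 445--495.

\bibitem{AK} J. Ax, S. Kochen, Diophantine problems over local fields I. Amer. J. Math. {\bf 87} (1965), 605--630.

\bibitem{BT} A. Borel, J. Tits, Groupes r\'eductifs. Publ. Math. I.H.\'E.S. {\bf 27} (1965), 55--150.

\bibitem{BT2} A. Borel, J. Tits, Homomorphismes ``abstraits'' de groupes alg\'ebriques simples. Ann. of Math. {\bf 97} (1973), 499--571.

\bibitem{BIW} M. Burger, A. Iozzi, A. Wienhard, Surface group representations with maximal Toledo invariant. Ann. of Math. {\bf 172} (2010), 517--566.

\bibitem{BIW2} M. Burger, A. Iozzi, A. Wienhard, Tight homomorphisms and Hermitian symmetric spaces. Geom. Funct. Anal. {\bf 19} (2009), 678--721.

\bibitem{G1} W. Goldman, Representations of fundamental groups of surfaces. Geometry and topology, Lecture Notes in Math. {\bf 1167}, Springer, 1985, 95--117.

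\bibitem{GM} W. Goldman, J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds. Publ. Math. I.H.\'E.S. {\bf 67} (1988), 43--96.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie. Publ. Math. I.H.\'E.S. {\bf 28} (1966).

\bibitem{GS} V. Guillemin, S. Sternberg, A normal form for the moment map. Differential geometric methods in mathematical physics, Reidel, 1984, 161--175.

\bibitem{KOT} K. Kannaka, T. Okuda, K. Tojo, Zariski dense discontinuous surface groups for reductive symmetric spaces. arXiv:2309.08331.

\bibitem{Ke} G. Kempf, Instability in invariant theory. Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem{KP} I. Kim, P. Pansu, Density of Zariski density for surface groups. Duke Math. J. {\bf 163} (2014), 1737--1794. arXiv:1009.2258.

\bibitem{KP2} I. Kim, P. Pansu, Flexibility of surface groups in classical simple Lie groups. J. Eur. Math. Soc. {\bf 17} (2015), 2209--2242.

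\bibitem{KPW} I. Kim, P. Pansu, X. Wan, Signature for flat unitary bundles over surfaces with boundary. arXiv:2202.06436.

\bibitem{Lam} T. Y. Lam, Introduction to quadratic forms over fields. Amer. Math. Soc., 2005.

\bibitem{LL} M. Larsen, A. Lubotzky, Representation varieties of Fuchsian groups. arXiv:1203.3408.

\bibitem{Lu} D. Luna, Slices \'etales. M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem{Me} W. Meyer, Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln. Bonn. Math. Schr. {\bf 53} (1972).

\bibitem{Ri} R. W. Richardson, Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups. Duke Math. J. {\bf 57} (1988), 1--35.

\bibitem{Sa} I. Satake, Algebraic structures of symmetric domains. Iwanami Shoten and Princeton University Press, 1980.

\bibitem{Se} J.-P. Serre, Lie algebras and Lie groups. Lecture Notes in Math. {\bf 1500}, Springer, 1992.

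\bibitem{St} R. Steinberg, Automorphisms of classical Lie algebras. Pacific J. Math. {\bf 11} (1961), 1119--1129.

\bibitem{To} D. Toledo, Representations of surface groups in complex hyperbolic space. J. Differential Geom. {\bf 29} (1989), 125--133.

\end{thebibliography}
\end{document}
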